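\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ev}{\mathrm{ev}}

\title{A short proof of BV rigidity for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected compact Lie group whose homology over a commutative
ring $R$ is exterior on odd primitive generators. Mukilraj K proved that
the string topology BV algebra of $G$ is that of a product of odd spheres,
tensored with the group ring of the torsion of $\pi_1(G)$. We give a short
proof in the same generality. With their products forgotten, the two sides
are the same algebraic de Rham complex. A degree argument shows that this
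complex has at most one compatible BV product.
\end{abstract}

\maketitle

\section{Introduction}

Homology has coefficients in a commutative ring $R\neq0$. For a closed
oriented $n$-manifold $M$, Chas and Sullivan \cite{CS} make
$\HH_*(LM)=H_{*+n}(LM)$ a Batalin--Vilkovisky (BV) algebra. Its product is
the loop product $\bullet$, whose unit is the class $[M]$ of the constant
loops. Its operator $\Delta$ is induced by rotation of loops.

Let $G$ be a connected compact Lie group. Following \cite{K}, call $(G,R)$
an \emph{exterior pair} if, as a Hopf algebra,
\[
H_*(G)=\Lambda_R(a_1,\dots,a_r),\qquad
a_i\text{ primitive},\quad |a_i|=2m_i+1,\quad m_1\le\dots\le m_r .
\]
Put $X=\prod_i S^{2m_i+1}$, and let $\Gamma$ be the torsion subgroup of
$\pi_1(G)$.

\begin{mainthm}[{\cite[Theorem A]{K}}]
For every exterior pair there is an isomorphism of BV algebras
\[
\HH_*(LG)\;\cong\;\HH_*(LX)\otimes R[\Gamma],
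\]
where $R[\Gamma]$ lies in degree zero and the operator on the right is
$\Delta\otimes1$.
\end{mainthm}

By the Hopf--Samelson theorem, this applies to every $G$ when $R=\Q$.

\subsection*{Previous work}
Tamanoi \cite{T} computed the BV algebra of $SU(n)$ over $\Z$ and proved
its splitting over $\Q$. For simply connected $G$, the rational case
follows from F\'elix and Thomas \cite{FT}. Menichi \cite{M} computed the BV
algebras of spheres. Hepworth \cite{H} expressed $\Delta$, for any compact
Lie group, through the coproduct of $H_*(\Omega G)$.

The only earlier proof of the full theorem that I know is that of \cite{K}.
It splits $G$ as $T^k\times K/\Gamma$ with $K$ simply connected, computes
the intersection ring of $K$ with its Pontryagin action, and writes
Hepworth's formula in coordinates. It removes the resulting ``mixing
terms'' by a triangular change of variables, which is checked to commute
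with $\Delta$ by a calculation on products of generators and the seven-term
identity. A second argument then passes from $K$ to $K/\Gamma$ by comparing
intersection rings, and homology suspensions on each component.

\subsection*{What is new}
We replace these computations by two observations.
\begin{enumerate}
\item The Pontryagin ring $H_*(LG)$, with differential $\Delta$, is the de
Rham complex of $A=H_*(\Omega G)$ (Proposition~\ref{derham}).
\item This complex has at most one $A$-bilinear BV product whose unit is
the volume form (Lemma~\ref{unique}).
\end{enumerate}
Our isomorphism therefore commutes with $\Delta$ by construction, and it is
multiplicative by uniqueness. We do not use Hepworth's formula for
$\Delta$, the coproduct of $A$, the structure of the intersection ring, or
Borel's splitting and torsion theorems. Mixing terms are never computed.
The BV argument is made once, for all $G$, and coverings are used only to
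identify the ring $A$.

The idea of studying $\Delta$ as a derivation of the Pontryagin ring is
Tamanoi's \cite[\S3]{T}. As in \cite{K}, we find $A$ by the classical
transfer and cobar arguments, and we use triangularity forced by degrees.
No result of \cite{K} is assumed.

\section{Standard facts}

Throughout, $|x|$ is the \emph{unshifted} degree. Pointwise multiplication
makes $LG$ a group, with subgroups $\Omega G$ and $G$ (the constant loops).
Pontryagin products are written by juxtaposition. On $H_*(\Omega G)$ this
product is graded commutative and agrees with concatenation. Evaluation at
$0$ is a homomorphism $\ev\colon LG\to G$, and the homology suspension of
$f\in H_*(\Omega G)$ is, by definition, $\sigma f=\ev_*\Delta f$.

\subsection*{The operator}
The BV axioms \cite[Theorem 5.4]{CS} include $\Delta^2=0$. They also say
that, for $u$ of even shifted degree, the bracket
\begin{equation}\label{bracket}
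x\longmapsto\Delta(u\bullet x)-(\Delta u)\bullet x-u\bullet\Delta x
\end{equation}
is an odd derivation of $\bullet$. Since $[S^1]$ is primitive, on a product
of $S^1$-spaces we have
\begin{equation}\label{cross}
\Delta(x\times z)=\Delta x\times z+(-1)^{|x|}x\times\Delta z .
\end{equation}
Multiplication $LG\times LG\to LG$ commutes with rotation, so $\Delta$ is a
derivation of the Pontryagin product \cite[Proposition 3-3]{T}.

\subsection*{The product}
Up to a sign depending on parities, $x\bullet z$ is obtained from
$x\times z$ by capping with the pulled-back Thom class of the diagonal of
$M$ and then concatenating \cite[\S4.1]{H}. On a product of manifolds both
operations act factor by factor. Hence
\begin{equation}\label{prod}
(x\times x')\bullet(z\times z')=\pm(x\bullet z)\times(x'\bullet z'),
\end{equation}
where the sign depends only on the parities of the degrees and dimensions.

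Under the homeomorphism $\Omega G\times G\to LG$, $(w,g)\mapsto wg$, the
first operation involves only the factor $G$, and the second only
$\Omega G$. Hence \cite[\S4.2]{H}
\begin{equation}\label{group}
(fa)\bullet(f'a')=ff'\,(a\bullet a')
\qquad\text{for } f,f'\in H_{\mathrm{even}}(\Omega G),\ a,a'\in H_*(G).
\end{equation}

\subsection*{One sphere}
By Menichi \cite[Theorems 10 and 16]{M}, over any $R$,
\begin{equation}\label{sphere}
\begin{aligned}
\HH_*(LS^1)&=R[y^{\pm1}]\otimes\Lambda(\xi), &
\Delta(y^j\otimes\xi)&=jy^j\otimes1,\\
\HH_*(LS^{2m+1})&=R[y]\otimes\Lambda(\xi), &
\Delta(y^j\otimes\xi)&=jy^{j-1}\otimes1\qquad(m\ge1).
\end{aligned}
\end{equation}
In both cases $\Delta(y^j\otimes1)=0$. The shifted degrees of $y$ and $\xi$
are $2m$ and $-2m-1$, with $m=0$ for the circle.

\subsection*{The cobar spectral sequence}
Let $Y$ be simply connected, with $H_*(Y)$ free of finite type. Filtering
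Adams' cobar construction \cite{A} by word length gives a multiplicative
spectral sequence
\[
\operatorname{Cotor}^{H_*(Y)}(R,R)\Longrightarrow H_*(\Omega Y),
\]
with a finite filtration in each degree. Its edge map to the part of word
length one, the primitives of $H_*(Y)$, is the homology suspension up to
sign \cite[\S10.25]{N}. If $H_*(Y)$ is an exterior coalgebra on odd
primitives, then this Cotor is the polynomial algebra on their
desuspensions, by the Koszul resolution \cite{P}.

\section{A de Rham complex has at most one BV product}

Let $k$ be the number of indices $i$ with $m_i=0$. Define graded
commutative algebras
\[
A=R[\Gamma][y_1^{\pm1},\dots,y_k^{\pm1},y_{k+1},\dots,y_r],\qquad
D=\Lambda_A(e_1,\dots,e_r),
\]
with $\Gamma$ in degree $0$, $|y_i|=2m_i$ and $|e_i|=2m_i+1$. Give $D$ the
de Rham differential, which is the $R[\Gamma]$-linear derivation $d$ with
\[
dy_i=y_ie_i\quad(i\le k),\qquad dy_i=e_i\quad(i>k),\qquad de_i=0 .
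\]
Put $\omega=e_1\cdots e_r$ and $n=|\omega|$. Call a second product
$\bullet$ on $D$ \emph{admissible} if it is $A$-bilinear, has unit
$\omega$, and makes $(D,d)$ a BV algebra when all degrees are lowered by
$n$. In particular $|x\bullet z|=|x|+|z|-n$.

\begin{lemma}\label{unique}
There is at most one admissible product on $D$.
\end{lemma}

\begin{proof}
Let $\bullet$ be admissible and take $u=y_i\omega$. Then $du=0$ and
$u\bullet x=y_ix$, so the derivation \eqref{bracket} is
$x\mapsto d(y_ix)-y_i\,dx=(dy_i)x$. Dividing by $y_i$ if $i\le k$, we get
\[
e_i(x\bullet z)=(e_ix)\bullet z+(-1)^{|x|-n}\,x\bullet(e_iz).
\]
The difference $c(x,z)$ of two admissible products is $A$-bilinear and
satisfies the same identity.

Suppose $c\ne0$. Choose monomials $x,z$ in the $e_i$ with $c(x,z)\neq0$ and
$|x|+|z|$ maximal. By the identity and maximality, $e_i\,c(x,z)=0$ for all
$i$, so $c(x,z)\in A\omega$. Since $A$ vanishes in negative degrees,
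$|x|+|z|-n\ge n$. This forces $x=z=\omega$. But
$c(\omega,\omega)=\omega-\omega=0$, a contradiction.
\end{proof}

\section{The homology of the loop group is a de Rham complex}

Let $(G,R)$ be an exterior pair. The following description of
$H_*(\Omega G)$ is essentially classical. We prove it in order to cover
every $R$ and every fundamental group.

\begin{lemma}\label{based}
The order of $\Gamma$ is invertible in $R$. For a suitable choice of the
primitive generators $a_i$, there is an isomorphism of graded algebras
$H_*(\Omega G)\cong A$ with $\sigma y_i=a_i$ for all $i$. Under it,
$y_1,\dots,y_k$ are classes of points, and $R[y_{k+1},\dots,y_r]$ is the
homology of the identity component $\Omega_0G$.
\end{lemma}

\begin{proof}
\emph{The fundamental group.} Put $\pi=\pi_1(G)=H_1(G;\Z)$. The module
$H_2(G)$ is spanned by products of elements of $H_1(G)=\pi\otimes R$, hence
by images of integral classes. Since $H_*(G)$ is free, $H^2(G)$ is the dual
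of $H_2(G)$. So the map $H^2(G)\to\operatorname{Hom}(H_2(G;\Z),R)$ is
injective, and its kernel $\operatorname{Ext}(\pi,R)$ is zero. As
$\operatorname{Ext}(\Z/q,R)=R/qR$, the order of $\Gamma$ is invertible.
Comparing ranks in $H_1(G)=\pi\otimes R$ now gives $\pi=\Z^k\times\Gamma$.
Choose loops $y_1,\dots,y_k$ representing a basis of $\Z^k$, and take
$a_i=\sigma y_i$ for $i\le k$.

\emph{The universal cover.} Let $p\colon\tilde G\to G$ be the universal
covering group, and define
\[
F\colon(S^1)^k\times\tilde G\to G,\qquad
F(s,g)=y_1(s_1)\cdots y_k(s_k)\,p(g).
\]
This map is bijective on higher homotopy groups and takes $\pi_1$
isomorphically onto $\Z^k$. It is therefore a weak equivalence followed by
the covering $\tilde G/\Z^k\to G$, whose deck group is $\Gamma$. The deck
transformations are translations of a connected group, so they act
trivially on homology. Since $|\Gamma|$ is invertible, the transfer shows
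that
\[
F_*\colon\Lambda_R(a_1,\dots,a_k)\otimes H_*(\tilde G)\to H_*(G),\qquad
a\otimes z\mapsto a\,p_*z,
\]
is bijective. Thus $p_*$ identifies $H_*(\tilde G)$ with the Hopf algebra
$H_*(G)/(a_1,\dots,a_k)$. So $H_*(\tilde G)$ is exterior on primitives
$\tilde a_i$ of degree $2m_i+1$ for $i>k$, and we may take
$a_i=p_*\tilde a_i$.

\emph{The loop space.} The cobar spectral sequence of $\tilde G$ starts
from a polynomial algebra on generators of even degree, so it collapses.
Lift its generators to classes $y_i\in H_{2m_i}(\Omega\tilde G)$ with
$\sigma y_i=\tilde a_i$. The algebra map
$R[y_{k+1},\dots,y_r]\to H_*(\Omega\tilde G)$ is bijective, because it is so
on associated graded algebras. Finally, the components of $\Omega G$ are the
translates of $\Omega_0G=\Omega\tilde G$. By commutativity,
$H_*(\Omega G)=R[\pi]\otimes H_*(\Omega\tilde G)=A$.
\end{proof}

\begin{proposition}\label{derham}
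The inclusion of $A$ in the Pontryagin ring $H_*(LG)$ extends to an
isomorphism of differential graded algebras
$\phi\colon(D,d)\to(H_*(LG),\Delta)$, and $\phi(\omega)=a_1\cdots a_r$.
\end{proposition}

\begin{proof}
\emph{The ring.} By the K\"unneth theorem, multiplication
$A\otimes H_*(G)\to H_*(LG)$ is bijective. The two factors commute, by the
parity argument of \cite[Lemma 3-1]{T} (see also \cite{KK}). Indeed, let
$\mathrm{Ad}\colon G\times\Omega G\to\Omega G$ be conjugation. Since
$gw=\mathrm{Ad}(g,w)\,g$ and $a_i$ is primitive,
\[
a_if=fa_i+\mathrm{Ad}_*(a_i\times f)\qquad(f\in A).
\]
The last term is an element of $A$ of odd degree, so it is zero. Hence
$H_*(LG)=\Lambda_A(a_1,\dots,a_r)$. In particular, odd elements anticommute
and square to zero.

\emph{The map.} We can therefore define an $A$-algebra map $\phi$ by
\[
\phi(e_i)=y_i^{-1}\Delta y_i\quad(i\le k),\qquad
\phi(e_i)=\Delta y_i\quad(i>k).
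\]
Both $d$ and $\Delta$ are derivations, so it suffices to check
$\phi d=\Delta\phi$ on generators. On $y_i$ this is the definition. On
$e_i$ it follows from $\Delta^2=0$ and $(\Delta y_i)^2=0$. For
$\gamma\in\Gamma$ we have
$0=\Delta(\gamma^{|\Gamma|})=|\Gamma|\,\gamma^{-1}\Delta\gamma$, so
$\Delta\gamma=0$, as required.

\emph{Bijectivity.} The class $\phi(e_i)$ lies in the homology
$R[y_{k+1},\dots,y_r]\otimes H_*(G)$ of the identity component of $LG$.
There $\ev_*$ is the map that sets $y_{k+1},\dots,y_r$ equal to zero. Since
$\ev_*\phi(e_i)=\sigma y_i=a_i$, every term of $\phi(e_i)-a_i$ contains a
$y_j$ of positive degree. Its factor in $H_*(G)$ thus has odd degree less
than $|a_i|$, and so
\[
\phi(e_i)=a_i+
\bigl(\text{an $A$-combination of nonempty products of }
a_1,\dots,a_{i-1}\bigr).
\]
By induction on $i$, the image of $\phi$ contains $a_i$, and
$\phi(e_1\cdots e_i)=a_1\cdots a_i$. So $\phi$ is a surjection between free
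$A$-modules of rank $2^r$, and hence is bijective.
\end{proof}

\section{Proof of the theorem}

We identify each side with $(D,d)$, carrying an admissible product.

\emph{The group.} The class $a_1\cdots a_r$ generates the top homology of
$G$. So $n=\dim G$, and $[G]=\lambda\,a_1\cdots a_r$ for a unit
$\lambda\in R$. By Proposition~\ref{derham}, the map
$\lambda\phi\colon(D,d)\to(H_*(LG),\Delta)$ is an $A$-linear isomorphism of
complexes taking $\omega$ to $[G]$. The loop product is $A$-bilinear by
\eqref{group}, so it pulls back to an admissible product on $D$.

\emph{The spheres.} In \eqref{sphere} for the sphere $S^{2m_i+1}$, rename
$y^j\otimes\xi$ as $y_i^j$, and $y^j\otimes1$ as $y_i^je_i$. This identifies
$(H_*(LS^{2m_i+1}),\Delta)$ with the de Rham complex in the single variable
$y_i$. The loop product has unit $e_i$ and commutes with multiplication by
$y_i$ in each argument. By the K\"unneth theorem and \eqref{cross}, the
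cross product gives an isomorphism of complexes
\[
(D,d)\cong(H_*(LX)\otimes R[\Gamma],\ \Delta\otimes1)
\]
taking $\omega$ to $[X]\otimes1$. The product on the right is $A$-bilinear
by \eqref{prod}, since multiplication by $y_i$ preserves parity. So it too
pulls back to an admissible product on $D$.

By Lemma~\ref{unique} the two products coincide. The composite of the two
identifications is therefore an isomorphism of BV algebras. \qed

\section{Remarks}

\subsection*{The exponents}
The $m_i$ are the classical exponents of $G$, that is, those for $R=\Q$.
This also follows from Lemma~\ref{based}. Passing to a residue field, we
may assume that $R$ is a field. The number of zero exponents is the rank of
$\pi_1(G)$. The others are determined by the Poincar\'e series
$\prod_{i>k}(1-t^{2m_i})^{-1}$ of $H_*(\Omega_0G;R)$. This homology lies in
even degrees, and $H_*(\Omega_0G;\Z)$ has finite type. By universal
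coefficients, the series is the same over $\Q$.

\subsection*{An example}
For $SU(3)$ over $\Z$, one can choose generators with $\Delta y_1=a_1$ and
$\Delta y_2=a_2+y_1a_1$ \cite[Theorem 3-5]{T}. The coefficient $y_1$ is a
mixing term in the sense of \cite{K}. Our proof takes $\Delta y_1$ and
$\Delta y_2$ themselves as the odd generators, and so does not need to know
this coefficient.

\subsection*{Why a de Rham complex}
The isomorphism of Proposition~\ref{derham} does not depend on the chosen
generators, since
$\phi(f_0\,df_1\cdots df_s)=f_0\,\Delta f_1\cdots\Delta f_s$ for
$f_j\in H_*(\Omega G)$. Its form is suggested by Goodwillie's isomorphism
$H_*(LG)\cong HH_*(C_*(\Omega G))$ \cite{G} together with the
Hochschild--Kostant--Rosenberg theorem \cite{HKR}. Neither result is used
above.

\end{document}
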